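# The intrinsic dimension of monitored stabilizer circuits: a proof of the data-structure transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work suggests that measurement-induced phases can be told apart by the geometry of the data set formed by the states of a monitored circuit. We prove that such a transition exists in the brick-wall Clifford circuit on $L$ qubits, taking as intrinsic dimension the Shannon entropy of the ensemble of states. For a product initial state and a small constant measurement rate $p$, the dimension is $\Theta(L^2)$ at all times $t\ge L$, and at least $L^2/13$ in the steady state. For $p>1/2$ it is $\Theta(L)$. At every rate, the late-time dimension is at most $\frac12 s(p)^2L^2+o(L^2)$, where $s(p)$ is the order parameter of the purification transition. Scrambled initial states attain this bound, and an explicit compression scheme then recovers the dimension from a single snapshot.

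## I. Introduction

In a monitored circuit, unitary gates spread quantum information and local measurements extract it. Their competition separates an error-correcting phase, with extensive entanglement and slow purification, from a Zeno phase with area-law entanglement [1–4]. These phases are usually diagnosed through the entanglement of individual trajectories.

Turkeshi [5] proposed to diagnose them through the classical data that encode the trajectories. He applied principal component analysis and a nearest-neighbor dimension estimator to stabilizer tableaux, and found numerical signatures at the known critical rate $p_c\simeq0.16$. Later work has studied the intrinsic dimension of other quantum trajectories [6], the graph-state statistics of monitored Clifford circuits [7], and transitions in the ensemble of trajectories of a fixed circuit [8].

The closest rigorous result that we know is due to Suzuki, Haferkamp, Eisert and Faist [9]. For Haar gates, they proved a transition at the percolation threshold in the dimension of the set of reachable states. That dimension ignores how probable the states are, and it has no content for a finite gate set.

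Here we prove a data-structure transition in the model of Ref. [5]. We measure the dimension by the number of bits needed to specify a snapshot, following the use of compressibility as an order parameter [10,11]. Theorem 1 shows that this number is quadratic in $L$ under weak monitoring and linear under strong monitoring. Theorem 2 holds at every rate and ties the quadratic coefficient to the purification transition.

The quadratic lower bound comes from two mechanisms. At early times, the growth of entanglement forces the state to record a finite amount of information per gate. This is a monitored analogue of the entropy–drift inequalities for random walks [12,13]. At late times, the state is built from $\Omega(L)$ rare purification events, each of which contributes $\Omega(L)$ bits. Both arguments use a Peierls estimate. The idea of controlling a monitored system through a single domain wall is due to McGinley, Ho and Malz [14], and our wall weight $2/5$ is that of unitary circuits [15].

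Section II defines the dimension and its estimator. Section III describes the circuit, Sec. IV states and proves the results, and Sec. V discusses what remains open.

## II. Data space of quantum trajectories

Up to phases, Pauli strings form the space $V=\mathbb F_2^{2L}$. Its symplectic form $\langle u,u'\rangle$ equals 1 when the two strings anticommute. We write $V_A$ for the strings supported on a set $A$ of sites.

A stabilizer group is an isotropic subspace of $V$. A pure state is a Lagrangian (maximal isotropic) subspace $\Lambda$ together with $L$ signs. A tableau is a signed basis of $\Lambda$, and the choice of basis is its gauge. The entanglement entropy is [16]

$$S_A=|A|-\dim(\Lambda\cap V_A).$$

Logarithms are in base 2.

### A. Intrinsic dimension

Let $H_t$ be the Shannon entropy of the state at time $t$. The randomness includes the gates, the measurement positions, the outcomes and the initial state. This quantity is gauge independent and is at most $L^2/2+O(L)$. The last layer of gates makes the signs uniform, so $H_t=L+H(\Lambda_t)$.

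A lower bound on $H_t$ also excludes approximate low-dimensional descriptions. Suppose that the tableaux, in any gauge, can be reconstructed from $m$ bits with an average fraction $\delta\le1/2$ of wrong entries. Fano's inequality gives $H_t\le m+L(2L+1)h_2(\delta)$, where $h_2$ is the binary entropy.

Our dimension differs from the finite-sample estimator of Ref. [5], which was found to scale as $L$ and $\log L$ in the two phases. A sample of $N$ snapshots has empirical entropy at most $\log N$, so $H_t$ cannot be found by counting occurrences. We use the structure of a snapshot instead.

### B. Compression of a single snapshot

Bisect the chain recursively to obtain a binary tree of intervals, as for a tree tensor network [17]. For a node $A$ with children $A',A''$, put $n_A=S_{A'}+S_{A''}$. For a leaf put $n_A=1$. Let $r_A=n_A-S_A$ and define

$$K(\Lambda)=\sum_A\log N(n_A,r_A),\qquad N(n,r)=\prod_{i=0}^{r-1}\frac{4^{n-i}-1}{2^{i+1}-1}.$$

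Here $N(n,r)$ is the number of $r$-dimensional isotropic subspaces of $\mathbb F_2^{2n}$. One computes $K$ from one tableau by Gaussian elimination, without knowing the circuit.

**Lemma 1.**

(a) Every ensemble of stabilizer states has entropy at most $\mathbb EK+O(L)$.

(b) $K\le 2L+4\sum_A S_A^2$.

(c) If the nodes of one level have size at most $\ell$ and total entanglement $m$, then $K\le \frac12m^2+O(\ell L)$.

*Proof.* (a) Record the signs and all the $r_A$. This takes $L+\sum_A\lceil\log(|A|+1)\rceil=O(L)$ bits. Then proceed upward from the leaves. Let $E=(\Lambda\cap V_{A'})\oplus(\Lambda\cap V_{A''})$. The space $(\Lambda\cap V_A)/E$ is an $r_A$-dimensional isotropic subspace of $(E^\perp\cap V_A)/E$, which has dimension $2n_A$. Specifying it takes $\lceil\log N(n_A,r_A)\rceil$ bits. This defines a prefix code.

(b) Use $\log N(n,r)\le2n^2$.

(c) Nodes at or below the given level contribute $O(\ell L)$. For the others, use

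$$\log N(n,n-S)\le\phi(n,S)+\tfrac32(n-S),\qquad\phi(n,S)=\tfrac12(n-S)(n+3S),$$

together with $\sum_Ar_A=L$.

We claim that the $\phi$ terms in the subtree of $A$ sum to at most $\phi(m_A,S_A)$, where $m_A$ is the part of $m$ lying under $A$. Use primes for the two children and put $a'=m'-S'$ and $a''=m''-S''$. These are nonnegative by subadditivity. Then

$$
\begin{aligned}
&\phi(m'+m'',S)-\phi(S'+S'',S)-\phi(m',S')-\phi(m'',S'')\\
&\qquad=a'a''+a'(S+S''-S')+a''(S+S'-S''),
\end{aligned}
$$

which is nonnegative by the Araki–Lieb inequality. The claim follows by induction, and the root gives $\phi(m,0)=m^2/2$. ∎

## III. Stabilizer circuits

The qubits form a ring of even length $L$. In each step, every qubit is first measured in the $Z$ basis with probability $p$. A layer of independent uniform two-qubit Clifford gates then acts on the even or the odd bonds, alternately.

A gate acts on $V$ by a symplectic map. A uniform gate sends any given nonzero two-qubit string to each of the 15 nonzero strings with equal probability. Whatever its outcome, a measurement at $x$ acts on a stabilizer group by

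$$M_xC=(C\cap Z_x^\perp)+\operatorname{span}(Z_x).$$

We describe these rules by Pauli webs [18]. Divide every leg of the circuit into two halves. A *web* labels each half-leg by an element of $\mathbb F_2^2$, subject to three conditions:

- Each gate maps its input labels to its output labels.
- The two halves of an unmeasured leg agree.
- The two halves of a measured leg lie in $\{0,Z\}$, and need not agree.

A circuit segment $B$ sends a group $C$ to the group $B(C)$ of outputs of webs with input in $C$.

Let $C_B=B(0)$, and let $D_B$ be the set of inputs of webs with zero output. The input–output pairs form the stabilizer group of the Choi state of $B$. By the bipartite normal form [16], the possible inputs are $D_B^\perp$, and webs define a symplectic isomorphism

$$D_B^\perp/D_B\longrightarrow C_B^\perp/C_B. \tag{1}$$

Thus $\dim C_B=\dim D_B$, and $B(C)/C_B$ is the image of $((C\cap D_B^\perp)+D_B)/D_B$. In particular,

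$$B(C)\ne C_B\iff C\cap D_B^\perp\not\subset D_B. \tag{2}$$

For a snapshot at time $t$, let $C_n$ be the group $C_B$ of the last $n$ steps. Then $C_1\subset C_2\subset\dots\subset C_t\subset\Lambda_t$. The number $k_n=L-\dim C_n$ is the entropy left after $n$ steps from the maximally mixed state. For $p>0$, a fully measured layer eventually occurs, so $C_n$ becomes Lagrangian and constant. Its limit is the steady state, which we denote by $t=\infty$.

Changing one gate or measurement changes $\dim(C_n\cap V_A)$ by at most 4, for any $A$. Indeed, the webs vanishing at that location are common to the two circuits and have codimension at most 4 in each. Removing the gates on one bond therefore changes $k_n$ by $O(n)$.

It follows that $\mathbb Ek_n$ is additive in $L$ up to $O(n)$. Hence $\mathbb Ek_n=s_nL+O(n)$, with $s_n$ nonincreasing in $n$. The Efron–Stein inequality gives $\operatorname{Var}k_n=O(nL)$. Consequently,

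$$k_n/L\to s(p):=\lim_{n\to\infty}s_n\quad\text{in mean square, when }1\ll n\ll L. \tag{3}$$

The residual entropy density $s(p)$ is the order parameter of the purification transition [3].

## IV. Analytical results

**Theorem 1.** Let the initial state be $|0\cdots0\rangle$. There are absolute constants $p_0,c_0>0$ such that the following hold.

(a) If $0<p\le p_0$ and $L\ge L_0(p)$, then

$$H_t\ge c_0L^2\quad(L\le t\le\infty),\qquad H_t\ge L^2/13\quad(2^L\le t\le\infty).$$

(b) If $p>1/2$, then $L\le H_t\le O(L)$, uniformly in $1\le t\le\infty$.

**Theorem 2.** Fix any $p$, and let $t\to\infty$ as $L\to\infty$.

(a) For every distribution of the initial stabilizer state,

$$H_t\le\tfrac12s(p)^2L^2+o(L^2).$$

(b) For a uniformly random initial stabilizer state, $H_t\ge\frac12\mathbb Ek_t^2$. If $t=o(L)$, or more generally if $\mathbb Ek_t/L\to s(p)$, then

$$H_t/L^2\to\tfrac12s(p)^2,\qquad K(\Lambda_t)/L^2\to\tfrac12s(p)^2\ \text{ in probability}.$$

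In the setting of Theorem 2(b), the dimension is quadratic exactly when $s(p)>0$. The data-structure and purification transitions then coincide. In the setting of Theorem 1, the proof shows that $\mathbb EK$ is also quadratic in case (a) and $O(L)$ in case (b).

### A. Upper bounds and scrambled initial states

*Proof of Theorem 2.* Put $n=\min(t,\lfloor L^{1/4}\rfloor)$ and take a level of the tree whose nodes have size $\ell\asymp\sqrt L$. For each such node,

$$S_A\le|A|-\dim(C_n\cap V_A).$$

Removing the gates at the two ends of $A$ changes the right side by $O(n)$ and turns it into the residual entropy of an isolated chain. Summing over the level gives $m\le k_n+O(nL/\ell)$. Lemma 1(c) yields

$$K\le\tfrac12k_n^2+O(L^{7/4}). \tag{4}$$

Part (a) follows from Eq. (3) and Lemma 1(a).

For (b), condition on the circuit and let $D=D_B$ for the whole circuit. By Witt's theorem, every symplectic map of $D^\perp/D$ is induced by a symplectic map of $V$ preserving $D$. The Lagrangian $((\Lambda_0\cap D^\perp)+D)/D$ is therefore uniform. By Eq. (1), $\Lambda_t$ is uniform on $\prod_{i=1}^{k_t}(2^i+1)\ge2^{k_t^2/2}$ values. Conditioning lowers entropy, so $H_t\ge\frac12\mathbb Ek_t^2$.

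Finally, $K/L^2$ is bounded, and by Eq. (4) it is at most $s^2/2+o(1)$ with probability tending to one. Its mean is at least $H_t/L^2-o(1)$. Hence it converges to $s^2/2$ in probability. ∎

*Proof of Theorem 1(b).* Unmeasured legs form bond percolation on the square lattice of gates [1], with parameter $1-p<1/2$. The final state is a tensor product over the clusters. So $S_A$ is at most the number of sites of $A$ whose cluster contains a final qubit outside $A$.

Subcritical clusters have exponentially decaying radii [19]. A site at distance $j$ from the complement of $A$ therefore contributes with probability $O(e^{-cj})$. Minkowski's inequality gives $\mathbb ES_A^2=O(1)$, and Lemma 1(a,b) applies. ∎

The same lemma gives $H_t=O(L)$ whenever $\mathbb ES_A^2=O(|A|^{1-\eta})$ for some $\eta>0$. This would include a critical point with logarithmic entanglement.

### B. Dimension from entanglement growth

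Define $\Sigma(\Lambda)=L^{-1}\sum_AS_A$, where the sum runs over all proper arcs of the ring.

**Proposition 3.** For the initial state $|0\cdots0\rangle$, every $p$, and all $1\le T\le t<\infty$,

$$H_t\ge\frac{\big[\mathbb E\Sigma(\Lambda_T)-4T\,\mathbb E(L-k_t)\big]_+^2}{4LT}. \tag{5}$$

*Proof.* We first show that the growth of $\Sigma$ is stable under a change of a few generators. For a gate layer $W$, put $\Delta_W(\Lambda)=\Sigma(W\Lambda)-\Sigma(\Lambda)$. We claim that

$$|\Delta_W(\Lambda)-\Delta_W(\Lambda')|\le4r,\qquad r=L-\dim(\Lambda\cap\Lambda'). \tag{6}$$

Let $E=\Lambda\cap\Lambda'$, and extend the definition of $\Sigma$ to $E$ by the same formula. The function

$$e(A)=\dim(\Lambda\cap V_A)-\dim(E\cap V_A)$$

is the dimension of the image of $\Lambda\cap V_A$ in $\Lambda/E$. It lies in $[0,r]$ and increases with $A$. After applying $W$, it lies between $e(A^-)$ and $e(A^+)$, where $A^\pm$ has one site added or removed at each end. Summing over arcs, these bounds telescope in the arc length and give $|\Delta_W(\Lambda)-\Delta_W(E)|\le2r$. The same holds for $\Lambda'$, which proves Eq. (6).

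Now fix $j\le T$. Let $U$ be the gate layer of step $j$ and $\Lambda^-$ the group just before it. Let $F$ be the rest of the circuit up to time $t$. By Eq. (1), the pair $(\Lambda_t,F)$ determines the Lagrangian

$$\tilde\Lambda=(\Lambda_j\cap D_F^\perp)+D_F.$$

Its intersection with $\Lambda_j$ has codimension at most $\dim D_F\le L-k_t$.

Let $U'$ be an independent copy of $U$. Then $W=U'^{-1}U$ is a uniform layer, independent of $\Lambda^-$. Apply Eq. (6) to $U^{-1}\tilde\Lambda$ and $\Lambda^-$. Since measurements do not increase any $S_A$, we obtain

$$
\mathbb E\big[\Sigma(U'^{-1}\tilde\Lambda)-\Sigma(U^{-1}\tilde\Lambda)\big]
\ge\mathbb E\big[\Sigma(\Lambda_j)-\Sigma(\Lambda_{j-1})\big]-4\,\mathbb E(L-k_t). \tag{7}
$$

Changing one gate of $U'$ affects at most $2L$ arcs, each by at most 2. So it changes $\Sigma(U'^{-1}\tilde\Lambda)$ by at most 4. By McDiarmid's bound, for fixed $\tilde\Lambda$ this variable is sub-Gaussian with variance parameter $2L$.

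We use the following consequence of the Donsker–Varadhan formula [20]. If $f(U',y)$ is sub-Gaussian with variance parameter $\sigma^2$ for every $y$, then

$$|\mathbb Ef(U',Y)-\mathbb Ef(U,Y)|\le\sqrt{2\sigma^2I(U;Y)}.$$

The left side of Eq. (7) is therefore at most $2\sqrt{LI_j}$, where $I_j=I(U;\Lambda_t,F)=I(U;\Lambda_t\mid F)$.

The chain rule, applied backward in time, gives $\sum_jI_j\le H_t$. Sum Eq. (7) over $j\le T$ and apply Cauchy–Schwarz. ∎

### C. Contours of Pauli webs

Draw the gates as a tilted square lattice on a cylinder of circumference $L$, with time running upward. Call a gate or half-leg *active* if it carries a nonzero label. An active gate has an active input and an active output. Active gates joined by active unmeasured legs form *components*. The remaining active half-legs dangle from them.

We consider a slab of consecutive steps with the following boundary conditions.

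- The input is zero, or it lies in the group of $|0\cdots0\rangle$.
- The output lies in a fixed isotropic subspace, or it is arbitrary in $V_A$. In the first case we put $A=\emptyset$.
- One internal leg may be cut open, so that its two halves take arbitrary labels.

A *contour* walks along the boundary of a face of a component, keeping the face on its left. It is either closed or an arc. An arc starts on an output half-leg of the slab and stops at the next one. For the input $|0\cdots0\rangle$, it also stops on reaching an input of the first gate layer. Let $d$ be its net horizontal displacement.

For zero input, the *lower contour* bounds the face containing the bottom of the cylinder. There are three cases:

1. The component winds around the cylinder. The lower contour is closed and $|d|=L$.
2. The component does not wind and does not touch the top. The lower contour is closed and encloses it.
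3. The component does not wind and touches the top. The lower contour is the arc passing underneath it, between its outermost output half-legs.

A contour consists of $v$ visits to gates. At each visit it enters and leaves by two different active half-legs. Between them it passes $\alpha-1$ inactive half-legs, where $\alpha\pi/2$ is the angle of the face and $\alpha\in\{1,2,3\}$. It then follows a leg to the next gate, or goes around the end of a dangling half-leg and returns. We call the latter a *tip*.

A visit is a *fork* if it uses both inputs or both outputs. A fork has $\alpha=1$, since an active gate cannot have two inactive inputs or two inactive outputs.

Pushed slightly into the face, the contour is a simple curve, closed or with both ends on the boundary. Its net rotation is therefore at most $2\pi$ in absolute value. It turns left by $(2-\alpha)\pi/2$ at a visit and right by $\pi$ at a tip. Its direction passes through the horizontal only at forks, turning left, and at tips, turning right. With $f$ forks and $b$ tips, we obtain

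$$\sum_i(2-\alpha_i)\le2b+4,\qquad f\le b+2. \tag{8}$$

**Lemma 4.** Fix $1\le z<2$. There are $p_z>0$, $\theta<1$ and weights $w(\gamma)$ such that, for $p\le p_z$,

$$\mathbb P(\gamma\text{ is a contour of some web})\le2^{|A|}w(\gamma).$$

Contours with $v$ visits and a given starting half-leg satisfy $\sum_\gamma w(\gamma)=O(\theta^v)$. Lower contours satisfy

$$\sum_\gamma w(\gamma)z^{|d(\gamma)|}=O(\theta^v),$$

where winding ones are started as specified in the proof. The constants depend only on $z$.

*Proof.* **Counting labels.** Condition on the measurement positions and on all gates not visited by $\gamma$. Each half-leg of a visited gate is traversed, passed over as inactive, or unspecified. Let $u$ be the total number of unspecified ones.

Each traversed full leg has three possible labels, and each measured tip has one. The two ends of an arc and the cut leg contribute a bounded factor.

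Fix all these labels. We claim that at most $2^{u+|A|}$ labelings of the unspecified half-legs extend to the rest of the slab. Consider labelings that obey every rule except those at the visited gates. Take two differences of such labelings, and sum their symplectic products over all half-legs attached to gates. Grouping the sum by gates leaves only the unspecified half-legs. Grouping it by legs leaves only the outputs in $A$. The differences therefore form an isotropic subspace of $\mathbb F_2^{2u}\oplus V_A$, which proves the claim.

Each visited gate realizes its prescribed labels with probability at most $1/15$, independently of the others. Consider a gate with $m$ visits, $a$ traversed half-legs and $u_G=4-a-\sum_i(\alpha_i-1)$ unspecified ones. Its factor in the union bound is at most

$$\frac{3^{a/2}2^{u_G}}{15}=\frac{16}{15}\Big(\frac{\sqrt3}{2}\Big)^a\,2^{-m}\prod_i2^{2-\alpha_i}\le\prod_i\kappa\,2^{2-\alpha_i}.$$

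Here $\kappa=2/5$ if $m=1$, and $\kappa=1/\sqrt5$ otherwise. The inequality uses $a\ge\max(m,2)$ and $\sqrt3/2<2/\sqrt5$.

All but at most two tips lie on measured legs, and each leg supplies at most two tips. The required measurements thus occur with probability at most $p_z^{(b-2)/2}$. Put $\eta=p_z^{1/4}$. Using both inequalities in Eq. (8), we may take

$$w(\gamma)=c\,\eta^f(4\eta)^b\prod_i\kappa_i,$$

with $c$ depending only on $p_z$.

**Summing over contours.** Split $\gamma$ into consecutive pieces, each running from the current gate to the last visit of that gate. The boundary of a face of a planar graph never visits two gates in the order $G,G',G,G'$. Hence a piece with a single visit belongs to a gate that is visited only once.

For lower contours, each longer piece returns to its first gate with zero displacement. This is clear if the component does not wind. If it winds, the boundary of the lower face contains exactly one winding simple cycle, and this cycle's legs are traversed once. We start the contour on one of them, so that no piece winds.

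Now insert the factor $z^d$. A single-visit piece has two exits that preserve the time direction, with displacements $\pm1$, and one fork exit. Its total weight is

$$\tfrac25(z+z^{-1})+O(\eta).$$

A piece with $j\ge2$ visits must reverse its time direction, so it contains a fork or a tip. Only its last exit carries a net factor $z^{\pm1}$. Its total weight is at most

$$O(\eta)\,j\,\big(2/\sqrt5+O(\eta)\big)^j.$$

Both $\frac25(z+z^{-1})$ and $2/\sqrt5$ are less than 1. For small $\eta$ there is therefore a $\theta<1$ such that the weights of all pieces, multiplied by $\theta^{-\text{length}}$, sum to at most 1. Concatenating pieces gives the bound $O(\theta^v)$. The same argument applies to $z^{-d}$. Without the factor $z^d$, it applies to all contours. ∎

We need four consequences. The last two are familiar properties of the error-correcting phase [2–4], which we prove in the form required here. In each, "small $p$" is independent of $L$.

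**Lemma 5.** Consider a slab of $n$ steps.

(a) For $1<z<2$ there is $a>0$ with the following property. Let $p$ be small and $Y$ be a fixed isotropic subspace. With probability $1-O(nLz^{-L})$, no web with zero input and output in $Y$ has a component joining the top to depth $aL$.

(b) Let $1<z<2$ and $\beta>0$, and cut open a given leg. For small $p$, the probability that some web with zero input and output is active on this leg is at most $\beta+O(nLz^{-L})$.

(c) For each $\epsilon>0$ there is $\mu>0$ such that, for small $p$ and large $L$, we have $\mathbb E(L-k_n)\le\epsilon L$ whenever $n\le2^{\mu L}$.

(d) There is $\delta\in(0,1/2)$ with the following property. For small $p$, the initial state $|0\cdots0\rangle$, and all arcs with $|A|\le\delta L$,

$$\mathbb ES_A(\Lambda_L)\ge|A|-\mathbb E(L-k_L)-o(1).$$

*Proof.* (a) Winding lower contours have $O(nL)$ starting points and total weight $O(nLz^{-L})$. A nonwinding lower contour visits the deepest gate of its component, so it has at least $aL$ visits. Choose $a$ with $\theta^a\le1/z$.

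(b) Winding components are bounded as in (a). Otherwise the lower contour encloses a gate next to the cut. Such contours with at least $N$ visits have total weight $O(\sum_{v\ge N}v^2\theta^v)$.

The highest gate of the component has a dangling output and the lowest has a dangling input. These cannot both be halves of the cut leg. A contour with fewer than $N$ visits therefore requires a measurement within distance $O(N)$ of the cut, which has probability $O(N^2p)$. Choose $N$ large and then $p$ small.

(c) Fix an integer $q\ge4/\epsilon$. Let $R$ be the set of sites not congruent to 1 modulo $q$. Then

$$\dim C_n\le2\lceil L/q\rceil+\dim(C_n\cap V_R).$$

The last term is at most the number of sites in the support of $C_n\cap V_R$. Each such site lies in the output of a connected web with zero input and output in $V_R$.

Apply Lemma 4 with $z=2^{1-1/(2q)}$. A winding web of this kind has probability

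$$O\big(nL\,2^{|R|}z^{-L}\big)=O\big(nL\,2^{-L/(2q)}\big).$$

This is $o(1)$ for $n\le2^{L/(4q)}$.

For a nonwinding web, take $A$ to be the sites of $R$ between the ends of its lower contour. Then $2^{|A|}=O(z^{|d|})$. As in (b), a given site lies in such an output with probability

$$O\Big(\sum_{v\ge N}v\theta^v+N^2p\Big).$$

We can make this at most $\epsilon/4$, and (c) follows.

(d) Consider the snapshot at time $L$. If $\Lambda_L\cap V_A\not\subset C_L$, some connected web joins the initial state to a nonzero output in $V_A$. Follow its contour along the face that contains the part of the top outside $A$. This arc either reaches the bottom or passes underneath the whole complement of $A$. In both cases it has at least $L/2$ visits.

Lemma 4 with $z=1$ bounds the probability by $O(L2^{\delta L}\theta^{L/2})$. This is exponentially small for small $\delta$. Outside this event, $S_A\ge|A|-\dim C_L$. ∎

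### D. Dimension from purification events

At very late times the correction in Eq. (5) dominates, because the circuit has purified its input. The purification events then supply the entropy.

**Proposition 6.** There is $p_1>0$ such that, for $0<p\le p_1$ and $0<\mu\le0.98$, every initial ensemble satisfies

$$H_t\ge\big(0.16-o(1)\big)\big(0.99\mu-\tfrac12\mu^2\big)L^2$$

for $L^22^{\mu L}\le t\le\infty$, as $L\to\infty$.

*Proof.* Take $z=2^{0.99}$, let $a$ be as in Lemma 5(a), and put $\ell=\lceil aL\rceil$. Define

$$n_j=(2^j-1)\ell,\qquad \mathcal E_j=\{C_{2n_j}\ne C_{n_j}\},\qquad1\le j\le m=\lfloor\mu L\rfloor.$$

Note that $n_j=2n_{j-1}+\ell$, and that $2n_m\le t$ for large $L$.

**Each event has probability at least $0.16-o(1)$.** Split the last $2n_j$ steps into two segments. The later segment $F$ consists of the last $n_j$ steps and the gate layer preceding them. The earlier segment $P$ is the remainder, and ends with a measurement layer.

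Put $C=C_P$ and $D=D_F$. Since $C_F=C_{n_j}$, Eq. (2) gives

$$\mathcal E_j=\{C\cap D^\perp\not\subset D\}.$$

The dimensions of $C$ and $D$ are independent and identically distributed. Hence $\mathbb P(\dim C\ge\dim D)\ge1/2$.

Call a site $x$ *good* if $Z_x\perp C\cap D$ and $Z_x\notin C+D$. Suppose that $x$ is unmeasured at the junction and is not good. Then there is a web with zero input and output that is active on the leg $x$, once this leg is cut open. By Lemma 5(b), for small $p$ each site is good with probability at least $0.98-o(1)$.

Suppose now that $x$ is good, that $\dim C\ge\dim D$, and that $\mathcal E_j$ fails. Then $C\cap D^\perp=C\cap D$. Computing the rank of the pairing between $C$ and $D$ in two ways gives

$$\dim(D\cap C^\perp)=\dim D-\dim C+\dim(C\cap D)\le\dim(C\cap D).$$

So $D\cap C^\perp=C\cap D$, and $(C\cap D)^\perp=C+D^\perp$. Since $x$ is good, we can write

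$$Z_x=u+w,\qquad u\in C,\quad w\in D^\perp\setminus D.$$

If $\langle u,Z_x\rangle=0$, then $w\in M_xC$. If $\langle u,Z_x\rangle=1$, the phase gate at $x$ maps $u$ to $w$. Thus either measuring $x$ or inserting a phase gate at the junction makes $\mathcal E_j$ occur.

The phase gate can be absorbed into the first layer of $F$. This preserves the law of the circuit and does not change $C_{n_j}$. Therefore

$$0.48-o(1)\le2\,\mathbb P(\mathcal E_j)+\mathbb P(\mathcal E_j\mid x\text{ is measured}).$$

Let $N$ be the number of measurements in the junction layer. The average over $x$ of the last term is

$$\frac{\mathbb E[N\mathbf 1_{\mathcal E_j}]}{pL}\le\mathbb P(\mathcal E_j)+(pL)^{-1/2}.$$

Hence $\mathbb P(\mathcal E_j)\ge0.16-o(1)$, uniformly in $j\le m$.

**Each event makes any prescribed state unlikely.** Fix a Lagrangian $Y$ and condition on the last $2n_{j-1}$ steps. By Eq. (1), the inputs that these steps can map into $Y$ form a fixed Lagrangian $Y'$.

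Suppose that $\mathcal E_j$ occurs and $C_{2n_j}\subset Y$. Then some web with zero input has its output in $Y\setminus C_{n_j}$. One of its components must join the top to a gate earlier than the last $n_j$ steps.

Restrict this web to the slab below the conditioned steps. Its output lies in $Y'$, and it has a component reaching depth $\ell$ from the top of the slab. Lemma 5(a) bounds the conditional probability by

$$\epsilon_j=O(L^22^jz^{-L}).$$

Let $J$ be the set of $j$ for which $\mathcal E_j$ occurs. Successive conditioning gives, for every $Y$ and $J_0$,

$$\mathbb P(\Lambda_t=Y,\ J=J_0)\le\prod_{j\in J_0}\epsilon_j.$$

Since $H(J)\le m$, we conclude that

$$H_t\ge H(\Lambda_t,J)-m\ge\sum_{j\le m}\mathbb P(\mathcal E_j)\big(0.99L-j-O(\log L)\big)-m.$$

Evaluating the sum proves the proposition. ∎

### E. Proof of Theorem 1(a)

Take $\delta$ from Lemma 5(d), set $\epsilon=\delta^2/20$, and take $\mu\le0.98$ from Lemma 5(c). Choose $p_0$ small enough for these two statements and Proposition 6 to hold.

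Summing over arcs of length at most $\delta L$ gives

$$\mathbb E\Sigma(\Lambda_L)\ge\big(\delta^2/2-\epsilon-o(1)\big)L^2.$$

For $L\le t\le2^{\mu L}$, Proposition 3 with $T=L$ yields

$$H_t\ge\tfrac14\big(\delta^2/2-5\epsilon-o(1)\big)^2L^2=\big(\delta^4/64-o(1)\big)L^2.$$

For $t>2^{\mu L}$, apply Proposition 6 with $\mu/2$ in place of $\mu$. Together these give an absolute constant $c_0>0$.

For $t\ge2^L$, apply Proposition 6 with $\mu=0.98$. The coefficient is $0.16\times0.49=0.0784>1/13$. ∎

## V. Conclusion and outlooks

The data generated by the monitored Clifford circuit undergo a structural transition. Under weak monitoring, a snapshot requires a finite fraction of the bits needed for an arbitrary stabilizer state. Under strong monitoring, it requires a bounded number of bits per qubit. The compressed length $K$ detects this difference from the tableau alone.

The result also bounds the cost of state preparation. A circuit of $g$ gates from a finite set is specified by $O(g\log L)$ bits. It approximates at most one stabilizer state with fidelity $0.9$, since distinct stabilizer states have fidelity at most $1/2$. In the regime of Theorem 1(a), approximate preparation therefore takes $\Omega(L^2/\log L)$ gates on average, with any connectivity. This matches the worst-case upper bound for stabilizer states [21].

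Our results leave two gaps. The constant $p_0$ is very small, and we do not prove Theorem 1(a) up to the numerical critical rate. The exact coefficient $s(p)^2/2$ is proved only for scrambled initial states, while they remain on the purification plateau. We conjecture that it also holds for product initial states at late times and in the steady state. Theorem 2(a) is the upper half of that statement.
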